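\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Cameron--Clow Path-Colour Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gy\'arf\'as asked how large the chromatic number of a graph can be when the vertices of every path induce a subgraph of small chromatic number. Cameron and Clow showed that, for every $r$, some graph in which all of these subgraphs are $r$-colourable has chromatic number at least $\lfloor \frac{3r}{2}\rfloor-1$. Their proof is a long case analysis.

We give an explicit construction for which the theorem follows from two short inductions, with no appeal to outside results. Combined with Erd\H{o}s' graphs of large girth and large chromatic number, the same construction raises the bound to $2r-2$.
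\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a graph $G$, write $\chi(G)$ for its chromatic number and $r(G)$ for the largest value of $\chi(G[V(P)])$ over all paths $P$ in $G$. The paths need not be induced. Clearly $r(G)\leq \chi(G)$, and the question is how far apart the two can be.

Erd\H{o}s and Hajnal asked whether $\chi(G)$ is bounded in terms of the largest chromatic number of a subgraph spanned by an odd cycle. Gy\'arf\'as \cite{gyarfas} recorded their problem and proposed a weaker one for paths.

\begin{conjecture}[Gy\'arf\'as \cite{gyarfas}]\label{conj: Gyarfas}
The graphs $G$ with $r(G)\leq 3$ have bounded chromatic number, possibly at most $4$.
\end{conjecture}

Randerath and Schiermeyer \cite{randerath} obtained the upper bound $\chi(G)\leq r(G)\log_{8/7}|V(G)|$. In the other direction, Gallai's critical graphs without long paths \cite{gallai} give examples with $\chi(G)=r(G)+1$. Cameron and Clow \cite{cameron} were the first to show that $\chi(G)-r(G)$ is unbounded. More recently, Chen \cite{chen} used covering codes to build graphs for which the gap in the odd cycle problem is a fixed power of the number of vertices. In that family the ratio of the two parameters tends to $1$, so it does not recover the bound of Cameron and Clow.

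\subsection{Our Results}

The purpose of this note is to give a short proof of the main theorem of \cite{cameron}.

\begin{theorem}[Cameron and Clow \cite{cameron}]\label{thm: main}
For every positive integer $r$ there is a graph $G$ such that $r(G)\leq r$ and
\[
\chi(G)\geq \Big\lfloor \frac{3r}{2}\Big\rfloor-1.
\]
\end{theorem}

We keep two ideas from \cite{cameron}. The first is to recurse by attaching a copy of the previous graph to each pair of vertices in an independent set. The second is to colour that set using an auxiliary graph $Q$ which records the copies that a path visits.

The difference lies in how a copy is attached. Cameron and Clow divide it into two parts and join each part to one vertex of the pair. Their induction must then reserve colours for both parts, and it maintains seven conditions on the colouring by rerouting paths. Here each copy is joined \emph{completely} to two non-adjacent vertices. In a colouring of the whole graph, either the independent set uses many colours or some copy sees two different colours on these two vertices. Along a path, the two vertices can always share a colour. So each step raises our lower bound on $\chi$ by two and our upper bound on $r$ by one, and the inner structure of a copy plays no role. We also induct on unions of several paths, which removes the need for rerouting.

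The attachment itself is classical: when the copy is a clique, it is the construction of Haj\'os \cite{hajos}, which also underlies Gallai's graphs (see \cite[Section~6]{shapira}). A small change to our argument gives a stronger bound, at the cost of using a theorem of Erd\H{o}s.

\begin{theorem}\label{thm: 2r-2}
For every integer $r\geq 2$ there is a graph $G$ such that $r(G)\leq r$ and $\chi(G)\geq 2r-2$.
\end{theorem}

Since every cycle is spanned by a path, this is also a lower bound for the problem of Erd\H{o}s and Hajnal.

Section~\ref{sec: construction} defines graphs $G_k$, and Section~\ref{sec: global} bounds their chromatic number from below. Section~\ref{sec: paths} colours their traceable subgraphs and finishes the proof of Theorem~\ref{thm: main}. Theorem~\ref{thm: 2r-2} is proved in Section~\ref{sec: girth}.

\subsection{Notation and preliminaries}

Graphs are finite and simple, colourings are proper, and $[n]=\{1,\dots,n\}$. For $W\subseteq V(G)$, let $N(W)$ be the set of vertices outside $W$ with a neighbour in $W$. A set $S\subseteq V(G)$ is \emph{$m$-traceable} if it is the union of the vertex sets of at most $m$ disjoint paths in $G$, where a single vertex counts as a path. Let $r_m(G)$ be the maximum of $\chi(G[S])$ over all $m$-traceable sets $S$. Thus $r_1(G)=r(G)$.

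The only property of paths that we need is the standard count behind toughness \cite{chvatal}. Chen \cite{chen} uses a similar count for cycles.

\begin{lemma}\label{lem: cut}
Let $S$ be $m$-traceable in $G$, let $X\subseteq V(G)$, and let $\mathcal{W}$ be a family of disjoint sets $W\subseteq V(G)\setminus X$ with $N(W)\subseteq X$. Then at most $m+|X|$ members of $\mathcal{W}$ meet $S$. Moreover, $S\cap W$ is $(m+|X|)$-traceable in $G[W]$ for each $W\in\mathcal{W}$.
\end{lemma}

\begin{proof}
Deleting $X$ cuts the paths that make up $S$ into at most $m+|X|$ disjoint paths. Any of these that meets a set $W\in\mathcal{W}$ lies inside $W$.
\end{proof}

\section{Constructing $G_k$}\label{sec: construction}

Fix an integer $a\geq 1$ and let $G_0=K_a$. For $k\geq 1$, put $n=a+2k$ and build $G_k$ as follows. Start with an independent set $X=\{x_1,\dots,x_n\}$. For each pair $1\leq i<j\leq n$,
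\begin{itemize}
\item add a new copy $H_{ij}$ of $G_{k-1}$ and a new vertex $y_{ij}$,
\item join both $x_i$ and $y_{ij}$ to every vertex of $H_{ij}$, and
\item join $y_{ij}$ to $x_j$.
\end{itemize}
See Figure~\ref{fig: gadget}. Write $W_{ij}=V(H_{ij})\cup\{y_{ij}\}$. The sets $W_{ij}$ partition $V(G_k)\setminus X$, and
\[
N(W_{ij})=\{x_i,x_j\},\qquad N(V(H_{ij}))=\{x_i,y_{ij}\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=2pt}]
\node[v,label=above:{$x_i$}] (xi) at (0,0) {};
\node[draw,rounded corners,minimum width=1.8cm,minimum height=1.1cm] (H) at (2.4,0) {$H_{ij}$};
\node[v,label=above:{$y_{ij}$}] (y) at (4.8,0) {};
\node[v,label=above:{$x_j$}] (xj) at (6.4,0) {};
\draw[line width=2.2pt] (xi)--(H);
\draw[line width=2.2pt] (H)--(y);
\draw (y)--(xj);
\end{tikzpicture}
\caption{The part of $G_k$ attached to the pair $i<j$. A thick line joins a vertex to all of $H_{ij}$.}
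\label{fig: gadget}
\end{figure}

\section{Colouring $G_k$}\label{sec: global}

\begin{lemma}\label{lem: global}
For all $k\geq 0$, we have $\chi(G_k)\geq a+2k$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Let $k\geq 1$ and consider any colouring of $G_k$. If the vertices of $X$ have distinct colours, then $n=a+2k$ colours already appear on $X$. Otherwise $x_i$ and $x_j$ have the same colour for some $i<j$. As $y_{ij}$ is adjacent to $x_j$, the colours of $x_i$ and $y_{ij}$ differ. Neither appears on $H_{ij}$, which by induction uses at least $a+2k-2$ further colours.
\end{proof}

\section{Colouring Traceable Subgraphs of $G_k$}\label{sec: paths}

A few paths can visit only a few of the sets $W_{ij}$, and this lets us give $y_{ij}$ the colour of $x_i$ in every set that they visit.

\begin{lemma}\label{lem: paths}
If $m\geq 1$, $k\geq 0$ and $m+2k\leq\binom{a+1}{2}$, then $r_m(G_k)\leq a+k$.
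\end{lemma}

\begin{proof}
We induct on $k$, for all $m$ at once. The case $k=0$ is clear, so let $k\geq 1$ and let $S$ be $m$-traceable in $G_k$. Let $Q$ be the graph on $[n]$ in which $i<j$ are adjacent exactly when $S$ meets $W_{ij}$. By Lemma~\ref{lem: cut},
\[
|E(Q)|\leq m+n=m+2k+a\leq \binom{a+1}{2}+a<\binom{a+2}{2}.
\]
In an optimal colouring of $Q$ every two colour classes are joined by an edge, so $|E(Q)|\geq\binom{\chi(Q)}{2}$. Hence $\chi(Q)\leq a+1\leq a+k$. Fix a colouring $\psi$ of $Q$ with colours from $[a+k]$.

Give each $x_i$ the colour $\psi(i)$. For each edge $ij$ of $Q$ with $i<j$, give $y_{ij}$ the colour $\psi(i)$ too. This differs from the colour $\psi(j)$ of its neighbour $x_j$. By Lemma~\ref{lem: cut}, applied with $\{x_i,y_{ij}\}$ as the deleted set, $S\cap V(H_{ij})$ is $(m+2)$-traceable in $H_{ij}$. Since $(m+2)+2(k-1)=m+2k$, the induction hypothesis lets us colour this set with the $a+k-1$ colours of $[a+k]\setminus\{\psi(i)\}$. The only neighbours of $H_{ij}$ are $x_i$ and $y_{ij}$, and both have colour $\psi(i)$. Thus we have a proper colouring of $G_k[S]$ with colours from $[a+k]$.
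\end{proof}

It remains to choose $a$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $a=\lfloor \frac r2\rfloor+1$ and $k=\lceil \frac r2\rceil-1$, so that $a+k=r$ and $0\leq k\leq a-1$. Then
\[
1+2k\leq 2a-1\leq\binom{a+1}{2},
\]
where the last inequality is equivalent to $(a-1)(a-2)\geq 0$. Lemma~\ref{lem: paths} with $m=1$ gives $r(G_k)\leq r$, and Lemma~\ref{lem: global} gives
\[
\chi(G_k)\geq r+k=\Big\lceil \frac{3r}{2}\Big\rceil-1\geq \Big\lfloor \frac{3r}{2}\Big\rfloor-1. \qedhere
\]
\end{proof}

There is room to spare in this choice. For $r\geq 4$ we may take $a=\lceil 2\sqrt r\,\rceil$ and $k=r-a\geq 0$, since then $1+2k\leq 2r\leq\binom{a+1}{2}$. This gives explicit graphs with $r(G_k)\leq r$ and $\chi(G_k)\geq 2r-\lceil 2\sqrt r\,\rceil$.

\section{Improving the Bound to $2r-2$}\label{sec: girth}

To remove the square root, we attach copies only along the edges of a graph of large girth.

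\begin{theorem}[Erd\H{o}s \cite{erdos}]\label{thm: Erdos}
For all positive integers $c$ and $g$ there is a graph with chromatic number at least $c$ and no cycle of length at most $g$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: 2r-2}]
We show by induction on $r$ that for every $m\geq 1$ there is a graph $G$ with $r_m(G)\leq r$ and $\chi(G)\geq 2r-2$. For $r=2$ take $K_2$. Let $r\geq 3$, and choose $H$ with $r_{m+2}(H)\leq r-1$ and $\chi(H)\geq 2r-4$. By Theorem~\ref{thm: Erdos} there is a graph $D$, with vertex set $[n]$ say, that has $\chi(D)\geq 2r-2$ and no cycle of length at most $2m$. Build $G$ as in Section~\ref{sec: construction}, using copies of $H$ and only those pairs $i<j$ that are edges of $D$.

Consider any colouring of $G$. If $x_i$ and $x_j$ have different colours for every edge $ij$ of $D$, then at least $\chi(D)\geq 2r-2$ colours appear on $X$. Otherwise, as in Lemma~\ref{lem: global}, some $x_i$ and $y_{ij}$ have different colours, and at least $\chi(H)+2\geq 2r-2$ colours appear.

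Now let $S$ be $m$-traceable in $G$, and let $Q$ be the spanning subgraph of $D$ whose edges are those $ij$ for which $S$ meets $W_{ij}$. If $Q$ is not $3$-colourable, then it has a subgraph $Q'$ of minimum degree at least $3$. Let $t=|V(Q')|$. Applying Lemma~\ref{lem: cut} to $\{x_i: i\in V(Q')\}$ and the sets $W_{ij}$ with $ij\in E(Q')$ gives
\[
\frac{3t}{2}\leq |E(Q')|\leq m+t.
\]
So $t\leq 2m$, and $Q'$ contains a cycle of length at most $2m$, contrary to the choice of $D$.

Hence $Q$ has a colouring $\psi$ with colours from $[3]\subseteq[r]$. Give each $x_i$ the colour $\psi(i)$. For each edge $ij$ of $Q$ with $i<j$, give $y_{ij}$ the colour $\psi(i)$, and colour the $(m+2)$-traceable set $S\cap V(H_{ij})$ from $[r]\setminus\{\psi(i)\}$. As in Lemma~\ref{lem: paths}, this is a proper $r$-colouring of $G[S]$.
\end{proof}

\section{Future Work}

Every step of the construction spends one more colour on paths, so it does not decide Conjecture~\ref{conj: Gyarfas}. Nor does it reach the conjecture in \cite{cameron} that $\chi(G)/r(G)$ is unbounded. At $r=3$, Theorem~\ref{thm: 2r-2} gives exactly the value $4$ that Gy\'arf\'as suggested. The next case may be more accessible.

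\begin{problem}
Is there a graph $G$ with $r(G)\leq 4$ and $\chi(G)\geq 7$?
\end{problem}

\end{document}
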